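# Sharp vanishing lines in derived induction theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mathew, Naumann and Noel derive induction and F-isomorphism theorems from a horizontal vanishing line. For their basic examples, Borel-equivariant complex bordism and mod $p$ cohomology, the known bounds on its height for subgroups of $GL_n$ are quadratic in $n$. We determine the exact maximum, which is linear in $n$. This gives the optimal nilpotence bound in Quillen's F-isomorphism theorem for $G$-spaces. We also show that the height for the family of proper subgroups is unbounded, and we determine the derived defect base of string bordism, which they left open.

## 1. Introduction

Let $G$ be a finite group and $\mathcal F$ a family of subgroups. The main theorem of Mathew–Naumann–Noel [MNN, Thm. A] says that a $G$-spectrum $M$ is $\mathcal F$-nilpotent exactly when it is $\mathcal F$-complete and the spectral sequences
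$$E_2^{s,t}={\lim}^s_{\mathcal O_{\mathcal F}(G)^{op}}\,M_K^t(X)\Longrightarrow M_G^{s+t}(X)\tag{1}$$
have a horizontal vanishing line on a finite page, uniformly in the $G$-spectrum $X$. The **exponent** $\exp_{\mathcal F}M$ is the least $N$ such that $E_{N+1}^{s,*}=0$ for all $s\ge N$ and all $X$ [MNN, Prop. 2.26]. It controls the constants in their Artin and Quillen theorems [MNN, Thms. B, C].

Fix a prime $p$ and put $H=H\mathbb F_p$. Write $\underline R=F(EG_+,R)$ for the Borel theory of a spectrum $R$. Let $\mathcal A$, $\mathcal E$ and $\mathcal P$ be the families of abelian subgroups, elementary abelian $p$-subgroups and proper subgroups. Most Borel examples in [MNN] rest on two facts: $\underline{MU}$ is $\mathcal A$-nilpotent, and $\underline H$ is $\mathcal E$-nilpotent.

### Previously known results

To my knowledge, the best previous results are the following.

* For $G\le GL_n(\mathbb C)$, one has $\exp_{\mathcal A}\underline{MU}\le n(n-1)+1$ [MNN, Rem. 5.15]. Quillen's flag argument [Q] similarly gives $\exp_{\mathcal E}\underline H\le n^2+1$. It gives $\binom n2+1$ if $p=2$ and $G\le GL_n(\mathbb R)$.
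* Van Woerden [W1, W2] computed or bounded $\exp_{\mathcal E}\underline H$ for $2$-groups of order at most $16$. He obtained linear bounds under the hypothesis that the projective space of a representation already has its stabilizers in $\mathcal F$.
* For the topological nilpotence degree of the single ring $H^*(BG)$, the quadratic bound of [HLS] was improved by Kuhn [Ku] and made linear by Totaro [T, Ch. 13]. That invariant does not bound the exponent. It is zero for symmetric groups at $p=2$, whose exponents are unbounded by Corollary 4.3 below.
* Mathew [Ma, §4] gave upper bounds for exponents with respect to $\mathcal P$, and noted the difficulty of finding effective lower bounds.

### New results

Let $s_p(n)$ be the sum of the base $p$ digits of $n$.

**Theorem 1.** Suppose a Sylow $p$-subgroup of $G$ has a faithful $n$-dimensional representation $V=V_1\oplus\dots\oplus V_c$, with all $V_i\neq0$.

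* (a) If $V$ is complex, then $\exp_{\mathcal A}\underline{MU_{(p)}}\le 2n-2c+1$.
* (b) If $V$ is complex, then $\exp_{\mathcal E}\underline H\le 2n-c+1$.
* (c) If $V$ is real and $p=2$, then $\exp_{\mathcal E}\underline H\le n-c+1$.

Each bound is attained by a $p$-group for every choice of powers of $p$ as the dimensions of the $V_i$. Consequently, for all $n\ge1$, with $G$ ranging over finite subgroups,
$$\begin{aligned}
\max_{G\le GL_n(\mathbb C)}\exp_{\mathcal A}\underline{MU_{(p)}}&=2n-2s_p(n)+1,\\
\max_{G\le GL_n(\mathbb C)}\exp_{\mathcal E}\underline{H\mathbb F_p}&=2n-s_p(n)+1,\\
\max_{G\le GL_n(\mathbb R)}\exp_{\mathcal E}\underline{H\mathbb F_2}&=n-s_2(n)+1.
\end{aligned}$$
Integrally, $\exp_{\mathcal A}\underline{MU}\le 2n-1$ for $G\le GL_n(\mathbb C)$.

Exponent bounds pass from rings to their modules, so the last bound holds for every complex-oriented theory. For such theories the kernel of restriction to $\mathcal A$ in [MNN, Thm. B] is therefore killed by $|G|^{2n-2}$, because $|G|$ kills $E_2^{s,*}$ for $s>0$ [MNN, §3.2].

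For a $G$-space $X$, let $\rho_X\colon H_G^*(X)\to\lim_{\mathcal O_{\mathcal E}(G)^{op}}H_K^*(X)$ be Quillen's map.

**Theorem 2.** Let $N=\exp_{\mathcal E}\underline H$.

* (a) $N$ is the least integer such that $(\ker\rho_X)^N=0$ for all $G$-spaces $X$. Finite $G$-complexes suffice to witness this.
* (b) If $q\ge N$ is a power of $p$, then $y^q\in\operatorname{im}\rho_X$ for every $X$ and every homogeneous $y$ in the target.

Thus $2n-s_p(n)+1$ is the optimal nilpotence bound in Quillen's theorem for subgroups of $GL_n(\mathbb C)$. In (b), the argument of [MNN, Thm. C] gives $q=p^{N-1}$, and hence $q=p^{n^2}$ for such groups. Now any power $q\ge 2n$ of $p$ works.

**Theorem 3.** For every prime $p$ and every $m\ge1$, there is an extraspecial group of order $p^{2m+1}$ with
$$2p^{m-1}+1\le\exp_{\mathcal P}\underline H\le 2p^m-1.$$

The *derived defect base* of $M$ is the smallest $\mathcal F$ for which $M$ is $\mathcal F$-nilpotent.

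**Theorem 4.** The derived defect base of $\underline{MString}$ consists of the abelian subgroups of odd prime power order, the elementary abelian $2$-subgroups, and the abelian $2$-subgroups of rank at most $2$.

At the end of [MNN, §5] this family is shown to be a lower bound. Equality is obtained there only under the unproved assumption that $MString_{(2)}$ splits into $tmf_{(2)}$-modules.

The upper bounds in Theorem 1 come from replacing the flag variety by a blow-up of projective space. That blowing up can make stabilizers abelian is known [RY, Ba]. The lower bounds were suggested by the role of Severi–Brauer varieties in [KM].

## 2. Splitting complexes

Let $R$ be a homotopy commutative ring spectrum. For a $G$-CW complex $X$, put
$$R_G^*(X)=R^*(X_{hG}),\qquad R^G_*(X)=\pi_*^G(\underline R\wedge X_+).$$
For finite $X$, duality gives $R_*^G(X)=\pi_*(R\wedge X_+)^{hG}$. In particular,
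$$H_i^G(X)=\operatorname{Hom}_{D(\mathbb F_pG)}(C^*(X),\mathbb F_p[-i]),\quad\text{and this is }0\text{ for }i>\dim X.\tag{2}$$

An **$\mathcal F$-complex** is a finite $G$-CW complex with stabilizers in $\mathcal F$. We say that a finite complex $X$ **splits** $R$ if $R_0^G(X)\to R_0^G(\mathrm{pt})=R^0(BG)$ is onto. The image is an ideal, and an element of $R^0(BG)$ is a unit if its image in $\pi_0R$ is a unit. So it suffices to hit one such element.

Let $T=\coprod_{K\in\mathcal F}G/K$, and let $I$ be the fibre of $\mathbb S\to F(T_+,\mathbb S)$. By [MNN, Prop. 2.26], the following are equivalent:

* $\exp_{\mathcal F}\underline R\le N$;
* the composite $I^{\wedge N}\to\mathbb S\to\underline R$ is null;
* $\underline R$ is a retract of $F(X_+,\underline R)$ for some $G$-CW complex $X$ of dimension less than $N$ with stabilizers in $\mathcal F$.

**Lemma 2.1.** We have $\exp_{\mathcal F}\underline R\le d+1$ if and only if some $\mathcal F$-complex of dimension at most $d$ splits $R$.

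*Proof.* A class in $R_0^G(X)$ lifting $1$ dualizes to a retraction $F(X_+,\underline R)\to\underline R$. Conversely, the dual of $I^{\wedge(d+1)}$ is the cofibre of $X_+\to S^0$, where $X$ is the join of $d+1$ copies of $T$. If $I^{\wedge(d+1)}\to\underline R$ is null, then $1$ lifts to $R_0^G(X)$. ∎

We use three standard facts.

**(S1)** Splitting is preserved by products of complexes and by pullback along group homomorphisms. In particular, exponents of Borel theories do not increase on passing to subgroups.

**(S2)** Suppose $R$ is $p$-local, $P\le G$ is a Sylow $p$-subgroup, and the $P$-complex $X$ splits $R$. Then so does $G\times_PX$. Indeed, the image contains $\operatorname{tr}_P^G(1)$, whose underlying class is $[G:P]$.

**(S3)** A compact smooth $d$-dimensional $G$-manifold $M$ is a finite $G$-complex [I]. If $(TM)_{hG}$ is $R$-oriented, equivariant Atiyah duality [LMS, Ch. III] and the Thom isomorphism give
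$$R_G^i(M,\partial M)\cong R^G_{d-i}(M).$$
So $M$ splits $R$ if some class in $R_G^d(M,\partial M)$ evaluates nonequivariantly to a unit. For closed $M$, we write $[M]\in R_d^G(M)$ for the class dual to $1$.

## 3. Upper bounds

**Lemma 3.1.** Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and let $V\ne0$ be a faithful $\mathbb KG$-module. There exist a smooth projective $G$-variety $Y$ over $\mathbb K$, a birational $G$-morphism $\pi\colon Y\to\mathbb P(V)$, and invariant effective divisors $D_1,\dots,D_\ell$ on $Y$ with the following properties. Put $L_0=\pi^*\mathcal O(1)$ and $L_j=\mathcal O(D_j)$, with their natural $G$-actions.

1. Any $k$ of the $D_j$ meet in codimension at least $k$.
2. For each $y\in Y(\mathbb K)$, the stabilizer $G_y$ acts faithfully on the fibre of $L_0\oplus\dots\oplus L_\ell$ at $y$.

*Proof.* Let $n=\dim V$. The image $\bar G$ of $G$ in $PGL(V)$ acts freely on a dense invariant open set $U\subset\mathbb P(V)$. Scalars act trivially on the bundle $V\otimes\mathcal O(1)$, so it descends to $U/\bar G$, where it is generically trivial. Hence $V\otimes\mathcal O(1)$ has invariant rational sections $v_1,\dots,v_n$ that form a basis at the generic point.

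The flag spanned by these sections defines an equivariant rational map from $\mathbb P(V)$ to the variety of complete flags in $V$. Let $Y$ be an equivariant resolution of the closure of its graph. Equivariant resolution and equivariant embedded resolution exist in characteristic zero [Ko, Ch. 3].

On $Y$, the trivial bundle $V$ has an invariant complete flag, with line bundle subquotients $\Lambda_1,\dots,\Lambda_n$. Each $v_i$ induces a nonzero invariant rational section of $\Lambda_i\otimes L_0$. After further equivariant blow-ups, the divisors of these sections are supported on an invariant simple normal crossings divisor. Let the $D_j$ be the sums over the $G$-orbits of its irreducible components. Then property 1 holds.

The divisor of an invariant section is an integer combination of the $D_j$. So the sections give equivariant isomorphisms
$$\Lambda_i\otimes L_0\cong\bigotimes_{j\ge1}L_j^{\otimes a_{ij}},\qquad a_{ij}\in\mathbb Z.$$
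If $g\in G_y$ acts trivially on the fibres of all the $L_j$, it acts trivially on the fibres of all the $\Lambda_i$. It is then unipotent of finite order on $V$, so $g=1$. ∎

**Proposition 3.2.** Let $V$ be a faithful representation of $G$ of dimension $n\geq1$.

* (a) If $V$ is complex, an $\mathcal A$-complex of dimension $2n-2$ splits $MU$.
* (b) If $V$ is complex, an $\mathcal E$-complex of dimension at most $2n-1$ splits $H$.
* (c) If $V$ is real and $p=2$, an $\mathcal E$-complex of dimension $n-1$ splits $H$.

*Proof.* Take $Y$ as in Lemma 3.1. The map $\pi$ is an isomorphism over a dense Zariski open set. It therefore has degree one on complex points, and mod $2$ degree one on real points.

(a) The complex manifold $Y(\mathbb C)$ has abelian stabilizers by property 2. The equivariant class $c_1(L_0)^{n-1}$ evaluates to $\pm1\in\pi_0MU$. Apply (S3).

(c) The stabilizers of the closed manifold $Y(\mathbb R)$ embed in $\{\pm1\}^{\ell+1}$, and $w_1(L_0)^{n-1}$ evaluates to $1$. Apply (S3).

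(b) We construct a larger manifold that splits $H$, and then show that the splitting class is supported on a small subcomplex.

Give the $L_j$ smooth, invariant, semialgebraic Hermitian metrics, for instance by averaging quotients of Fubini–Study metrics. Let
$$\Omega=\{(y,u_0,\dots,u_\ell): y\in Y(\mathbb C),\ u_j\in (L_j^{\otimes p})_y,\ |u_j|=1\}.$$
This is a torus bundle over $Y(\mathbb C)$, and a closed manifold with a $G$-invariant orientation. By property 2 its stabilizers embed in $\mu_p^{\ell+1}$, so they lie in $\mathcal E$.

The solutions $w\in (L_j)_y$ of $w^{\otimes p}=u_j$ form an equivariant $\mu_p$-cover of $\Omega$. Let $\alpha_j\in H_G^1(\Omega)$ be its class. The $\alpha_j$ restrict to a basis of $H^1$ of each torus fibre. Hence
$$x=c_1(L_0)^{n-1}\alpha_0\alpha_1\cdots\alpha_\ell$$
evaluates nonequivariantly to a unit on $\Omega$.

For $j\ge1$, let $s_j$ be the canonical invariant section of $L_j=\mathcal O(D_j)$. Define closed invariant sets
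$$C_j=\{(y,u)\in\Omega: s_j(y)^{\otimes p}\in\mathbb R_{\ge0}\,u_j\},\qquad C=\bigcap_{j\ge1}C_j.$$
Outside $C_j$, there is exactly one root $w$ of $u_j$ with $0<\arg(s_j(y)/w)<2\pi/p$. This defines a continuous equivariant section of the cover, so $\alpha_j$ vanishes on $\Omega\setminus C_j$. By the relative cup product, $x$ vanishes on $\Omega\setminus C$.

Next we bound $\dim C$. If $y\notin D_j$, the condition defining $C_j$ determines $u_j$. The set of $y$ lying on exactly $k$ of the divisors has real dimension at most $2n-2-2k$. Over it, the fibres of $C$ have dimension $k+1$. Therefore $\dim C\le 2n-1$.

A compact semialgebraic $G$-pair admits a finite $G$-CW structure [PS]. So $C$ is an $\mathcal E$-complex and an equivariant neighbourhood retract in $\Omega$. Choose a compact invariant codimension zero submanifold $\Omega'$ that contains $C$ in its interior and retracts equivariantly to $C$. By excision, $x$ lifts to $H_G^*(\Omega',\partial\Omega')$, so $\Omega'$ splits $H$ by (S3). Since there is a $G$-map $\Omega'\to C$, the complex $C$ splits $H$ too. ∎

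**Proof of the upper bounds in Theorem 1.** Let $P$ be the Sylow subgroup and $P_i$ its image in $GL(V_i)$. Apply Proposition 3.2 to each $P_i$, obtaining a complex $X_i$.

Since $P$ embeds in $\prod P_i$, the $P$-complex $\prod X_i$ has stabilizers in the required family. Its dimension is at most $2n-2c$, $2n-c$ or $n-c$, respectively. Now use (S1), (S2) and Lemma 2.1. The integral bound follows directly from Proposition 3.2(a).

Irreducible complex representations of $p$-groups have $p$-power dimension, and irreducible real representations of $2$-groups have $2$-power dimension. Writing $n$ as a sum of powers of $p$ requires at least $s_p(n)$ terms. So we can always take $c\ge s_p(n)$. ∎

## 4. Lower bounds

The first lemma passes from $G$ to a quotient. The second detects a class over an elementary abelian quotient.

**Lemma 4.1.** Let $Z$ be normal in $G$, and suppose $KZ\in\mathcal F$ whenever $K\in\mathcal F$. Put $Q=G/Z$ and $\mathcal G=\{KZ/Z:K\in\mathcal F\}$. Let $S$ be an $\mathcal F$-complex on which $Z$ acts freely. If $\exp_{\mathcal F}\underline H\le d$, then the canonical map
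$$H_d^Q(S/Z)\to H_d^Q(E\mathcal G)$$
is zero.

*Proof.* Choose an $\mathcal F$-complex $X$ of dimension less than $d$, and a class $u\in H_0^G(X)$ lifting $1$. Replacing $X$ by $X/Z$, we may assume that $Z$ acts trivially.

Since $S_{hZ}\simeq S/Z$, we have
$$F(S_+,H\wedge X_+)^{hG}\simeq F((S/Z)_+,H\wedge X_+)^{hQ}.$$
Pulling $u$ back to $S$ therefore gives a $Q$-map $f\colon(S/Z)_+\to\underline H\wedge X_+$ whose composite to $\underline H$ is the class $1$.

The stabilizers of $S/Z$ lie in $\mathcal G$, so the map
$$[(S/Z)_+,\underline H\wedge E\mathcal G_+]^Q\to[(S/Z)_+,\underline H]^Q$$
is bijective. Hence $f$, followed by the map induced by $X\to E\mathcal G$, is homotopic to the map given by $S/Z\to E\mathcal G$ and the unit of $\underline H$. Extending $f$ to an $\underline H$-module map, we see that the map in the statement factors through $H_d^Q(X)$. This group is zero by (2). ∎

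**Lemma 4.2.** Let $Q=A\times W$ be an elementary abelian $p$-group, and let $A$ be maximal in a family $\mathcal G$. Let $M$ be a closed $\mathbb F_p$-oriented $Q$-manifold with stabilizers in $\mathcal G$, so that $W$ acts freely on $M^A$. Suppose that $M^A\neq\emptyset$ and that $H^*(BW)\to H^*(M^A/W)$ is onto. Then $[M]$ has nonzero image in $H_*^Q(E\mathcal G)$.

*Proof.* We use the classical localization argument. Let $e=\prod c_1(\lambda)\in H^*(BQ)$, where $\lambda$ runs over the complex characters that are nontrivial on $A$. This class restricts to zero on every subgroup not containing $A$. Its restriction to $A$ is not nilpotent. By induction over cells, after inverting $e$ an inclusion $X^A\subset X$ induces an isomorphism on $H^Q_*$, and also on $H_Q^*$ if $X$ is finite.

We have $H_Q^*(M^A)=H^*(BA)\otimes H^*(M^A/W)$. The hypothesis thus makes
$$H^*(BQ)[e^{-1}]\to H_Q^*(M)[e^{-1}]$$
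surjective. By duality, $[M]$ generates $H_*^Q(M)[e^{-1}]$ over $H^*(BQ)[e^{-1}]$. It now suffices to show that $H_*^Q(M)\to H_*^Q(E\mathcal G)$ is nonzero after inverting $e$.

By maximality of $A$, the space $(E\mathcal G)^A$ is a model for $EW$. The Adams isomorphism gives
$$H_*^Q(EW)\cong\pi_*\big(F(BA_+,H)_{hW}\big),$$
and $W$ acts trivially on $F(BA_+,H)$. So an orbit $Q/A\subset M^A$ induces an injection
$$H^{-*}(BA)=H^Q_*(Q/A)\to H^Q_*(EW).$$
This map is $H^*(BQ)$-linear, so it stays injective after inverting $e$. Its source stays nonzero, and it factors through $H^Q_*(M^A)$. This proves the claim. ∎

**Proof of sharpness in Theorem 1.** Fix $m\ge0$. Let $V$ have orthonormal basis $v_a$, indexed by $a\in\mathbb F_p^m$. For $b\in\mathbb F_p^m$, define
$$t_bv_a=v_{a+b},\qquad \delta_bv_a=e^{2\pi i(a\cdot b)/p}v_a.$$
Let $\Gamma_m$ be the Heisenberg group generated by these operators and $\mu_p$. Put $\widetilde\Gamma_m=\mu_{p^2}\Gamma_m$. We record three facts.

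* The quotient $\widetilde\Gamma_m/\mu_p$ is elementary abelian. The stabilizer of a nonzero vector embeds in it, so is elementary abelian.
* The stabilizer of a line is abelian. Its commutators are scalars and act trivially on the line.
* The centralizer of $\{\delta_b\}$ in either group consists of scalar multiples of the $\delta_b$. The common eigenlines of the $\delta_b$ are the coordinate axes.

Make the following choices. In (c) we have $p=2$, and $V$ is the real span of the $v_a$.

| Case | $G$ | $Z$ | $\mathcal F$ | $M$ | $d=\dim M$ |
|---|---|---|---|---|---|
| (a) | $\widetilde\Gamma_m$ | $\mu_{p^2}$ | $\mathcal A$ | $\mathbb P(V)$ | $2p^m-2$ |
| (b) | $\widetilde\Gamma_m$ | $\mu_p$ | $\mathcal E$ | $S(V)/\mu_p$ | $2p^m-1$ |
| (c) | $\Gamma_m$ | $\mu_2$ | $\mathcal E$ | $S(V)/\mu_2$ | $2^m-1$ |

Let $S=S(V)$ be the unit sphere. Let $A$ be the image of $\{\delta_b\}$ in $Q=G/Z$, and let $W$ be generated by the images of the $t_b$ and the scalars. Then $Q=A\times W$ is elementary abelian, $A$ is maximal in $\mathcal G$, and $M$ has stabilizers in $\mathcal G$.

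In (a) and (c), the space $M^A/W$ is a point. In (b) it is the circle $S^1/\mu_{p^2}$, whose fundamental group maps nontrivially to $W$. So Lemma 4.2 applies in each case.

The class $[M]$ lifts to $H^Q_d(S/Z)$. In (b) and (c) this is clear, since $M=S/Z$. In (a), the map $S/Z\to M$ is the circle bundle of $\mathcal O(-p)^{\otimes p}$, and $\mathcal O(-p)$ is equivariant for $Q=\Gamma_m/\mu_p$. So the equivariant mod $p$ Euler class vanishes, and the Gysin sequence provides the lift.

Lemmas 4.1 and 4.2 now give $\exp_{\mathcal F}\underline H\ge d+1$.

For dimensions $p^{m_1},\dots,p^{m_c}$, take the products of the corresponding $G,Z,S,M,A,W$. All the hypotheses persist. Centralizers are products, surjectivity follows from the Künneth theorem, and the lifts of the fundamental classes multiply. The product manifold has dimension $2n-2c$, $2n-c$ or $n-c$, respectively.

In (a), the lower bound passes from $H$ to $MU_{(p)}$ because $H$ is an $MU_{(p)}$-module. Choosing the $p^{m_i}$ from the base $p$ expansion of $n$ gives the three maxima. ∎

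**Corollary 4.3.**

1. For the symmetric group $\Sigma_n$ with $n\ge2$, we have $\exp_{\mathcal E}\underline{H\mathbb F_2}=r-s_2(r)+1$, where $r=\lfloor n/2\rfloor$.
2. If $P$ is a Sylow $p$-subgroup of $G$, then $\exp_{\mathcal E}\underline H\le3\sqrt{|P|}$. For $G=\widetilde\Gamma_m$, the exponent equals $\frac2p\sqrt{|G|}$.

*Proof.* (1) The subgroup $C_2\wr\Sigma_r$ has odd index in $\Sigma_n$. It is the group of signed permutation matrices in $GL_r(\mathbb R)$, and it contains the extremal product $\prod\Gamma_{m_i}$. Apply Theorem 1(c) and (S1).

(2) We may assume $P\ne1$. Let $c$ be the rank of its centre. Choose $c$ irreducible representations whose central characters restrict to a basis of the dual of the $p$-torsion subgroup of the centre. Their sum is faithful, and each has dimension at most $\sqrt{|P|/p^c}$. Since $2c\,p^{-c/2}\le3$, Theorem 1(b) gives the bound. Finally, $|\widetilde\Gamma_m|=p^{2m+2}$. ∎

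## 5. Proof of Theorem 2

Take $T$ and $I$ from §2 for the family $\mathcal E$.

**(a)** The vanishing line in the multiplicative spectral sequence (1) gives $(\ker\rho_X)^N=0$, as in [MNN]. For optimality we may assume $N\ge2$.

There are a complex representation $U$ and a finite pointed $G$-complex $Y$ with $S^U\wedge I\simeq\Sigma^\infty Y$. Indeed, $\mathbb S\to F(T_+,\mathbb S)$ is represented by a Pontryagin–Thom collapse, and we may take $Y$ to be a suspension of its cofibre.

Under the Thom isomorphism, the map $I\to\mathbb S\to\underline H$ gives a class $x\in\widetilde H_G^*(Y)$. It restricts to zero on every $K\in\mathcal E$, because $T$ has a $K$-fixed point. Since $I^{\wedge(N-1)}\to\underline H$ is not null, the external power $x^{\wedge(N-1)}$ is nonzero.

The quotient map $Y^{N-1}\to Y^{\wedge(N-1)}$ splits stably. So on $X=Y^{N-1}$, the $N-1$ pullbacks of $x$ lie in $\ker\rho_X$ and have nonzero product.

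**(b)** We prove a form of Kudo's transgression theorem for (1):

> If $r\ge1$ and $y\in E_2^{0,t}$ survives to $E_{r+1}$, then $y^p$ survives to $E_{pr+1}$.

Given this, $y^q$ survives to $E_{q+1}$, by induction from $r=1$. For $q\ge N$ it is then a permanent cycle, which proves (b).

If $p$ and $t$ are both odd, then $y^p=0$. So assume that $p=2$ or $t$ is even. Put
$$F_j=\operatorname{Tot}\ \tau^{\le j}C^*\big((X\times T^{\bullet+1})_{hG};\mathbb F_p\big).$$
The truncation filtration is lax symmetric monoidal, so $F_*$ is a filtered $E_\infty$-algebra over $\mathbb F_p$. By décalage, its spectral sequence is (1) from $E_2$ on. Thus $y\in H^t(F_t/F_{t-1})$ survives to $E_{r+1}$ exactly when it lifts to $H^t(F_t/F_{t-r})$.

Such a lift is a filtered map $B\to F_*$ from the two-term complex $B=(\mathbb F_pa\to\mathbb F_pb)$. Here $da=b$, the element $a$ has degree $t$ and filtration $t$, and $b$ has filtration $t-r$. Multiplication induces a map
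$$\big(B^{\otimes p}/\mathbb F_p\,b^{\otimes p}\big)_{hC_p}\to F_{pt}/F_{pt-pr},$$
which sends $a^{\otimes p}$ to $y^p$ on the top filtration quotient.

Let $B'$ be the subcomplex of $B^{\otimes p}/\mathbb F_p\,b^{\otimes p}$ spanned by the words containing both $a$ and $b$. The obstruction to lifting $a^{\otimes p}$ is the class of $d(a^{\otimes p})$ in $H^*(B'_{hC_p})$.

The bounded complex $B'$ consists of free $\mathbb F_pC_p$-modules, so its homotopy orbits are its ordinary coinvariants. In the coinvariants,
$$d(a^{\otimes p})=p\cdot a^{\otimes(p-1)}\otimes b=0.$$
Hence $y^p$ lifts to $H^{pt}(F_{pt}/F_{pt-pr})$, as required. ∎

The proof of (b) applies unchanged to any $\mathcal F$-nilpotent $E_\infty$-algebra $R$ in $G$-spectra with an $E_\infty$-map $H\mathbb F_p\to R^G$.

## 6. Proof of Theorem 3

Let $Q=\mathbb F_{p^{2m}}$, write $\bar a=a^{p^m}$, and choose $\gamma\in Q$ with $\gamma\ne\bar\gamma$. Define a group $G=Q\times\mathbb F_p$ by
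$$(a,s)(b,t)=\big(a+b,\ s+t+\operatorname{Tr}_{Q/\mathbb F_p}(\gamma a\bar b)\big).$$
The commutator form $\operatorname{Tr}((\gamma-\bar\gamma)a\bar b)$ is nondegenerate. So $G$ is extraspecial, with centre and Frattini subgroup $Z=\mathbb F_p$. It has a faithful representation of dimension $p^m$, and $\mathcal A\subset\mathcal P$. Theorem 1(a) therefore gives the upper bound.

The cyclic group $C=\{c\in Q:c\bar c=1\}$ has order $p^m+1$. It acts on $G$ by $(a,s)\mapsto(ca,s)$. Put $k=\overline{\mathbb F}_p$.

Suppose, for a contradiction, that a $\mathcal P$-complex $X$ of dimension $d<2p^{m-1}$ splits $H$. Since $Z$ is the Frattini subgroup, we may replace $X$ by $X/Z$.

**Step 1: a class that must vanish.** Let $e\in H^*(BQ;k)$ be the product of the $c_1(\lambda)$ over all nontrivial characters $\lambda$. It restricts to zero on all proper subgroups. So $e^{d+1}$ maps to zero in $H_Q^*(X;k)$.

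By (2), the map $k\to C^*(X;k)$ has a retraction in $D(kG)$. By adjunction, the unit $k\to R\Gamma(Z;k)$ factors through $C^*(X;k)$ in $D(kQ)$. Since $C^*(X;k)$ lies in degrees at most $d$, the truncated unit
$$\eta\colon k\to L:=\tau^{\le d}R\Gamma(Z;k)$$
also factors through it. Hence
$$\eta_*(e^{d+1})=0\quad\text{in }\operatorname{Ext}^*_{kQ}(k,L).\tag{3}$$

**Step 2: a subalgebra on which $e$ is not nilpotent.** Let $J$ be the augmentation ideal of $kQ$. The space $J/J^2=Q\otimes_{\mathbb F_p}k$ is a sum of lines, one for each field embedding $\iota\colon Q\to k$. The group $C$ acts on the line for $\iota$ through $\iota$.

Frobenius permutes these lines transitively. So none of them lies in $K\otimes k$ for a proper subgroup $K<Q$. Fix $\iota$, and lift a generator of its line to a $C$-eigenvector $z\in J$. This is possible because $p\nmid|C|$.

We have $z^p=0$. Put $\Lambda=k[z]/(z^p)$. For every surjection $Q\to C_p$, the element $z$ maps to a generator of the augmentation ideal of $kC_p$, so $\Lambda\to kC_p$ is an isomorphism. Thus each $c_1(\lambda)$ restricts to a nonzero element of $\operatorname{Ext}^2_\Lambda(k,k)$. The even part of this Ext algebra is polynomial, so the restriction of $e$ is not nilpotent.

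**Step 3: $\eta$ splits over $\Lambda$.** The minimal resolution of $k$ over $\Lambda$ has differentials alternating between $z$ and $z^{p-1}$. So $C$ acts on $\operatorname{Ext}_\Lambda^{2i}(k,k)$ by $\iota^{-pi}$, and on $\operatorname{Ext}_\Lambda^{2i+1}(k,k)$ by $\iota^{-pi-1}$. Since $\iota|_C$ has order $p^m+1$,
$$\operatorname{Ext}^j_{\Lambda\rtimes C}(k,k)=0\qquad\text{for }1\le j\le2p^{m-1}.$$

The map $\eta$ is defined over $k[Q\rtimes C]$. Since $Z$ is central in $G\rtimes C$, the cone of $\eta$ is built from the trivial modules $k[-i]$ with $1\le i\le d$. The obstructions to splitting $\eta$ over $\Lambda\rtimes C$ lie in the groups $\operatorname{Ext}^{i+1}_{\Lambda\rtimes C}(k,k)$ for these $i$, and these groups all vanish.

So $\eta$ is split injective over $\Lambda$. By Step 2, this contradicts (3). Lemma 2.1 now gives $\exp_{\mathcal P}\underline H\ge2p^{m-1}+1$. ∎

## 7. Proof of Theorem 4

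We use three facts from [MNN, §§2, 5].

* A ring $G$-spectrum is $\mathcal F$-nilpotent if and only if its geometric fixed points $\Phi^K$ vanish for all $K\notin\mathcal F$.
* The derived defect base of a Borel ring theory is the union of those of its localizations at primes.
* The derived defect base of $\underline{MString}$ contains the stated family, and consists of abelian groups of prime power order.

Put $R=MString_{(2)}$. It remains to prove that $\Phi^A\underline R=0$ when $A$ is an abelian $2$-group of rank at least $3$ that is not elementary abelian.

Step 1 is related to the use of $1-\sigma$ by Carmeli and Luecke [CL]. Step 2 uses finite complexes in the manner of Hovey and Ravenel [HR].

**Step 1: $2=0$ in $\pi_0\Phi^A\underline R$.** Choose independent sign characters $\sigma_1,\sigma_2,\sigma_3$ of $A$. Expand
$$(1-\sigma_1)(1-\sigma_2)(1-\sigma_3)=V_0-V_1,$$
where $V_0$ collects the even products and $V_1$ the odd products. Then $\dim V_0^A=1$ and $V_1^A=0$.

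Let $\mu$ be the Möbius bundle on $S^1$, and consider $\xi=(V_0-V_1)\otimes(\mu-1)$ on $BA\times S^1$. It is pulled back from
$$\mathbb{RP}^\infty\wedge\mathbb{RP}^\infty\wedge\mathbb{RP}^\infty\wedge S^1.$$
This space is $3$-connected with $H_4(-;\mathbb Z)=\mathbb Z/2$, so $H^4(-;\mathbb Z)=0$. Therefore $w_1$, $w_2$ and $p_1/2$ vanish, and $\xi$ has an $R$-Thom class.

The spherical fibration of $\xi$ is trivial over $BA\times\mathrm{pt}$. Its monodromy around $S^1$ is given by the unit
$$u=\deg(-1_{V_0})\deg(-1_{V_1})^{-1}\in\pi_0^A\mathbb S,$$
where $\deg$ is the equivariant stable degree on the representation sphere. The Thom class thus restricts to a unit $\theta\in R^0(BA)$ satisfying $u\theta=\theta$. So $u$ maps to $1$ in $\pi_0^A\underline R$.

On the other hand, $\Phi^Au=(-1)^{\dim V_0^A-\dim V_1^A}=-1$. This proves Step 1.

An $E_2$-ring in which $2=0$ receives a ring map from $H\mathbb F_2$, by Mahowald's theorem (see [MNN′, §4]). Since $\Phi^A\underline R$ is an $E_\infty$-ring, it is an $H\mathbb F_2$-module.

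**Step 2: vanishing.** Let $\mathfrak A$ be the mod $2$ Steenrod algebra, and $\mathfrak A(2)$ the subalgebra generated by $Sq^1,Sq^2,Sq^4$. Pengelley [Pe] proved that $H^*(R)\cong\mathfrak A\otimes_{\mathfrak A(2)}B$ for some $\mathfrak A(2)$-module $B$. Mitchell [Mi] constructed a finite spectrum $F$ whose mod $2$ cohomology is nonzero and free over $\mathfrak A(2)$. Then
$$H^*(R\wedge F)\cong\mathfrak A\otimes_{\mathfrak A(2)}(B\otimes H^*F)$$
is free over $\mathfrak A$. The spectrum $R\wedge F$ is $2$-local, bounded below and of finite type. It is therefore a wedge of suspensions of $H\mathbb F_2$.

It follows that $\underline R\wedge F\simeq\underline{R\wedge F}$ is $\mathcal E$-nilpotent. As $A\notin\mathcal E$, we get $(\Phi^A\underline R)\wedge F=0$. Since $\Phi^A\underline R$ is an $H\mathbb F_2$-module and $H_*F\ne0$, this smash product is a nonempty wedge of suspensions of $\Phi^A\underline R$. Hence $\Phi^A\underline R=0$. ∎

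The $2$-primary derived defect bases of $\underline{MSp}$ and of $\underline{MO\langle n\rangle}$ for $n>8$, also left open in [MNN], are not determined here.
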